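\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,mathrsfs,cite,hyperref}
\usepackage[title]{appendix}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bD}{\bm{D}}
\newcommand{\bs}{\bm{\sigma}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The Free Energy of the Elastic Manifold,\\ Uniformly in the Volume}
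\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The elastic manifold models a $d$-dimensional surface with $N$ transverse directions in a random medium. Ben Arous and Kivimae computed its quenched free energy as $N\to\infty$ with the number of sites held fixed. We prove a non-asymptotic form of their Parisi formula. For every $N\ge1$, the free energy is bounded above by a single infimum of M\'ezard--Parisi type, and the gap per site is at most $CN^{-1/5}$. The constant $C$ is explicit and does not depend on the volume, the internal dimension, the elastic strength or the temperature, which may be zero. In particular, the thermodynamic limit and the large-$N$ limit commute.

This is a special case of an inequality valid for every positive definite elastic matrix, and for short-range or long-range disorder that may vary from site to site. We apply it to the two-point function, to massless manifolds, and to the Brownian directed polymer, whose free energy we compute when its length is sent to infinity before the dimension. The proof combines Guerra's interpolation with the log-concavity method of Aronow and Lopatto, which we bring to this model through its statistical tilt symmetry.
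\end{abstract}

\tableofcontents

\section{Introduction}

An elastic object in a random medium gains energy by visiting favorable regions and pays for each deformation needed to reach them. Domain walls, vortex lines and directed polymers are all governed by this balance. The standard effective model for them is the elastic manifold, studied by Fisher \cite{Fisher}. It assigns to a map $u$ from a region of $\R^d$ to $\R^N$ the formal energy
\[
\frac12\int\big(\mu\|u(x)\|^2+t\|\nabla u(x)\|^2\big)dx+\int V(x,u(x))dx,
\]
where the Gaussian potential $V$ is white in $x$ and isotropic in $u$.

M\'ezard and Parisi \cite{MP} solved this model for large $N$ by the replica method. For the discrete model, their free energy was obtained rigorously by Ben Arous and Kivimae \cite{BK1}, who then simplified the formula \cite{BK2} and applied it to the polymer \cite{BK3}. In all three papers $N$ tends to infinity while the number of sites is fixed. An actual interface or polymer is in the opposite regime, since its number of sites is much larger than $N$. In \cite{BK3} the authors state their expectation that the order of the limits is immaterial, and they point out that their analysis does not directly cover a polymer pinned at one end.

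In this paper we bound the error in the Parisi formula at finite $N$ by a sum of one term per site, each involving only the disorder and the Green function at that site. The volume may therefore be taken to infinity first, or at any speed relative to $N$.

\subsection{Results on the Free Energy}

We first give the result for the model of \cite{BK1} (Theorem \ref{thm:main}). We then give the general inequality behind it (Theorem \ref{thm:general}), followed by its other applications.

\subsubsection{Results for the Lattice Model}

Let $\Om=(\Z/L\Z)^d$, let $\Delta\le0$ be the periodic lattice Laplacian, and fix $\mu,t>0$ and $h\in\R$. Write $(u,v)_N=N^{-1}u\cdot v$ and $\|u\|_N^2=(u,u)_N$. Let $(V_x)_{x\in\Om}$ be independent continuous centered Gaussian fields on $\R^N$ with
\[
\E[V_x(u)V_x(v)]=NB(\|u-v\|_N^2),\qquad B(r)=c_0+\int_0^\infty e^{-\lambda^2r}\nu_B(d\lambda),
\]
where $c_0\ge0$ and $\nu_B$ is a finite measure. We assume only that $0<|B'(0)|<\infty$. For $u\in(\R^N)^\Om$, the Hamiltonian and the free energy are
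\begin{gather*}
\cH_N(u)=\frac12\sum_{x,y\in\Om}(\mu I-t\Delta)_{xy}\,u(x)\cdot u(y)+\sum_{x\in\Om}V_x(u(x))+\sqrt Nh\sum_{x\in\Om}u_1(x),\\
f_{N,\beta}=\frac1{NL^d}\log\int e^{-\beta\cH_N(u)}du.
\end{gather*}

The disorder enters our functional through
\begin{equation}\label{eq:D}
D(r)=B(0)-B(2r),\qquad \theta(\sigma)=\sup_{r\ge0}\big(D(r)-\sigma r\big).
\end{equation}
The elasticity enters through one of the following functions of $K\ge0$, in which $\omega(q)=2\sum_{i=1}^d(1-\cos q_i)$:
\begin{align*}
\ell_{L,\mu}(K)&=L^{-d}\log\det\big(I+K(\mu I-t\Delta)^{-1}\big),\\
\ell_{\infty,\mu}(K)&=\int_{[-\pi,\pi]^d}\log\Big(1+\frac{K}{\mu+t\omega(q)}\Big)\frac{dq}{(2\pi)^d}.
\end{align*}

\begin{defin}\label{def:scalar}
For $\beta\in(0,\infty]$, let $\mathscr S_\beta$ be the set of non-decreasing right-continuous functions $\sigma:[0,\beta)\to[0,\infty)$ taking finitely many values. Put $K^\sigma(m)=\int_0^m(\sigma(m)-\sigma(v))dv$. For an increasing concave function $\ell$ with $\ell(0)=0$, define
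\[
\cP_\beta(\sigma;\ell)=\frac12\left(\ell'(0)\sigma(0)+\int_0^\beta\ell(K^\sigma(m))\frac{dm}{m^2}+\int_0^\beta\theta(\sigma(m))dm\right),
\]
with the convention $\infty\cdot0=0$, and let $P_\beta(\ell)=\inf_{\sigma\in\mathscr S_\beta}\cP_\beta(\sigma;\ell)$.
\end{defin}

The function $\sigma$ corresponds to the replica self-energy of \cite{MP}, where $K^\sigma$ is written $[\sigma]$. The temperature appears only as a limit of integration. Our main result is the following.

\begin{theorem}\label{thm:main}
Let
\[
\varepsilon_N=10\left(\frac{B(0)|B'(0)|^3}{\mu^3N}\right)^{1/5},\qquad
f^0_\beta=\frac12\log\frac{2\pi}\beta-\frac{\log\det(\mu I-t\Delta)}{2L^d}+\frac{\beta h^2}{2\mu}.
\]
For all values of $N,L,d,\mu,t,h$ and all $\beta\in(0,\infty)$,
\begin{gather}
0\le P_\beta(\ell_{L,\mu})-\beta^{-1}\big(\E f_{N,\beta}-f_\beta^0\big)\le\varepsilon_N,\label{eq:main}\\
0\le P_\infty(\ell_{L,\mu})+\frac{h^2}{2\mu}+\frac1{NL^d}\E\inf_u\cH_N(u)\le\varepsilon_N.\label{eq:mainGS}
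\end{gather}
Moreover, for all $\beta\in(0,\infty]$,
\begin{equation}\label{eq:Lrate}
|P_\beta(\ell_{L,\mu})-P_\beta(\ell_{\infty,\mu})|\le\frac{2\pi td|B'(0)|}{\mu^2L}.
\end{equation}
\end{theorem}

\begin{remark}
By Gaussian concentration, $|f_{N,\beta}-\E f_{N,\beta}|$ exceeds $\beta\alpha$ with probability at most $2\exp(-NL^d\alpha^2/4B(0))$. Hence $f_{N,\beta}-f_\beta^0-\beta P_\beta(\ell_{L,\mu})\to0$ a.s.\ as $N\to\infty$, along any sequence $L=L_N$. For constant $L$, this identifies the sup-inf formula of \cite[Theorem 1.3]{BK1} with $f^0_\beta+\beta P_\beta(\ell_{L,\mu})$.
\end{remark}

\subsubsection{Results for the General Model}

Now let $\Om$ be any finite set, let $A\in\R^{\Om\times\Om}$ be any symmetric positive definite matrix, and put $G=A^{-1}$. For each $x\in\Om$, choose a function
\begin{equation}\label{eq:bernstein}
D_x(r)=\int_0^\infty(1-e^{-\lambda r})\nu_x(d\lambda),\qquad\int_0^\infty\min(1,\lambda)\nu_x(d\lambda)<\infty,
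\end{equation}
with $\nu_x$ a non-negative measure, and write $\bD=(D_x)_{x\in\Om}$. Each $D_x$ is continuous, concave and non-decreasing, with $D_x(0)=0$ and $D_x(r)=o(r)$ at infinity. This class contains \eqref{eq:D}, as well as the long-range examples $\log(1+r)$ and $r^\alpha$ for $0<\alpha<1$. Let $V_x$ be independent measurable centered Gaussian fields on $\R^N$, taken continuous when $D_x'(0)<\infty$, with
\[
\E(V_x(u)-V_x(v))^2=2ND_x\big(\tfrac12\|u-v\|_N^2\big).
\]
Let $\cH(u)=\frac12u\cdot Au+\sum_xV_x(u(x))$, and define
\[
F_{N,\beta}(A,\bD)=\frac1{\beta N}\E\log\frac{\int e^{-\beta\cH(u)}du}{\int e^{-\beta u\cdot Au/2}du},\qquad F_{N,\infty}(A,\bD)=-\frac1N\E\inf_u\cH(u).
\]

\begin{defin}\label{def:general}
Define $\theta_x$ from $D_x$ as in \eqref{eq:D}. For $\bs=(\sigma_x)_{x\in\Om}\in\mathscr S_\beta^\Om$, let $K^{\bs}(m)$ be the diagonal matrix with entries $K^{\sigma_x}(m)$, and let
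\[
\cP_\beta(\bs;A)=\frac12\bigg(\sum_xG_{xx}\sigma_x(0)+\int_0^\beta\log\det\big(I+GK^{\bs}(m)\big)\frac{dm}{m^2}+\sum_x\int_0^\beta\theta_x(\sigma_x(m))dm\bigg).
\]
We write $P_\beta(A,\bD)$ for the infimum of this functional over $\mathscr S_\beta^\Om$.
\end{defin}

\begin{theorem}[A Parisi Formula at Finite $N$]\label{thm:general}
For all $N\ge1$, $\beta\in(0,\infty)$, $a>0$ and $\epsilon\in(0,1]$,
\begin{equation}\label{eq:general}
0\le P_\beta(A,\bD)-F_{N,\beta}(A,\bD)\le\sum_{x\in\Om}\left[\frac a2D_x\Big(\frac{G_{xx}}a\Big)+5\beta D_x\Big(\frac{\epsilon G_{xx}}\beta\Big)+\frac1{a\epsilon^3N}\right].
\end{equation}
If every $D_x'(0)$ is finite, this also holds for $\beta=\infty$, with the middle term read as $5\epsilon D_x'(0)G_{xx}$. If $(A,\bD)$ is invariant under a transitive group of permutations of $\Om$, the infimum is unchanged by requiring that $\sigma_x$ not depend on $x$.
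\end{theorem}

Sending $N\to\infty$ and then $a,\epsilon\to0$ shows that $F_{N,\beta}\to P_\beta$. No locality, sparsity or symmetry of $A$ is needed for \eqref{eq:general}.

Any near-minimizer of the functional also determines the two-point function of the Gibbs measure $\langle\cdot\rangle\propto e^{-\beta\cH}du$. Define matrices $S$ and $S^{\bs}$ by $S_{xy}=\E\langle(u(x),u(y))_N\rangle$ and
\[
S^{\bs}=\beta^{-1}G+G\diag(\bs(0))G+\int_0^\beta\big(G-(A+K^{\bs}(m))^{-1}\big)\frac{dm}{m^2}.
\]

\begin{theorem}\label{thm:twopoint}
Let $\beta<\infty$. For every $\bs\in\mathscr S_\beta^\Om$ and every symmetric $Q$ with $-A\le Q\le A$,
\[
|\Tr Q(S-S^{\bs})|\le12\big(\cP_\beta(\bs;A)-F_{N,\beta}(A,\bD)\big)^{1/2}\big(\cP_\beta(\bs;A)+\beta^{-1}\Tr(GQGQ)\big)^{1/2}.
\]
In particular, in the lattice model $\E\langle\|u(x)-u(y)\|_N^2\rangle$ converges as $N\to\infty$, with an error $O(N^{-1/10})$ that is uniform in $L,x,y$.
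\end{theorem}

\subsubsection{Results for Massless Manifolds and Polymers}

To remove the mass we have to pin the manifold somewhere. Let $d\ge1$, let $\Om=\{1,\dots,L\}^d$ with its free Laplacian $\Delta^{\mathrm f}$, and let $n(x)$ count the neighbors of $x$ in $\Z^d\setminus\Om$. Choose integers $0\le n_0(x)\le n(x)$, not all zero, and set
\[
A_L^0=t\big(-\Delta^{\mathrm f}+\diag(n_0)\big).
\]
The choices range from pinning a single boundary edge to Dirichlet conditions.

\begin{theorem}\label{thm:massless}
Let every $D_x$ equal the function $D$ in \eqref{eq:D}. For all $N\ge1$ and $\beta\in(0,\infty]$,
\[
\limsup_{L\to\infty}\big|L^{-d}F_{N,\beta}(A_L^0,\bD)-P_\beta(\ell_{\infty,0})\big|\le9\left(\frac{B(0)^4|B'(0)|^3}{t^3N}\right)^{1/11}.
\]
\end{theorem}

For $d=1$ we can also send the lattice spacing to zero before $N\to\infty$. We treat two models. The \emph{periodic chain} has $n$ sites, spacing $\eta\le1$ and length $T=n\eta\ge1$. It is given by $A=\eta\mu I-\eta^{-1}t\Delta$ and $D_x=\eta D$. The model of \cite{BK3} is the case $\eta=n^{-1/2}$. The \emph{Brownian polymer} of Rovira and Tindel \cite{RT} has partition function
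\[
\mathcal Z_{N,T}=\mathbf E\exp\Big(\int_0^TV(ds,\mathsf b_s)\Big).
\]
Here $\mathbf E$ averages over a standard Brownian motion $\mathsf b$ in $\R^N$ started at $0$, and the Gaussian noise $V$ is white in time with spatial covariance $NB(\|u-v\|_N^2)$. In this second model the temperature is absorbed into $B$.

\begin{theorem}\label{thm:polymer}
(i) For the periodic chain with $\beta<\infty$, there is $C=C(\beta,\mu,t,B)$ such that
\[
0\le T^{-1}\big(P_\beta(A,\bD)-F_{N,\beta}(A,\bD)\big)\le CN^{-1/7},
\]
and such that $\E\langle\|u(x)-u(y)\|_N^2\rangle$ is within $CN^{-1/14}$ of its large-$N$ limit for all $x,y$.

(ii) For the Brownian polymer, there is $C=C(B)$ such that
\[
\limsup_{T\to\infty}\left|\frac{\E\log\mathcal Z_{N,T}}{NT}-\inf_{\sigma\in\mathscr S_1,\ \sigma(0)=0}\frac12\int_0^1\Big(\frac{\sqrt{K^\sigma(m)}}{m^2}+\theta(\sigma(m))\Big)dm\right|\le CN^{-1/13}.
\]
\end{theorem}

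By (i), the iterated limits $\lim_n\lim_N$ computed in \cite{BK3} for the free energy and the mean-squared displacement are joint limits. This does not determine a wandering exponent at fixed $N$, because the constant in (i) depends on $\mu$. We do not claim that any of our exponents is optimal, and we do not treat the spherical model of \cite{BK1}.

\subsection{Outline of the Proof}

In Section \ref{sec:apps} we deduce the other theorems from Theorem \ref{thm:general}. This uses two comparison lemmas that are uniform in $N$. One changes the elastic matrix, and the other moves the disorder between nearby sites.

Section \ref{sec:enriched} sets up the proof of Theorem \ref{thm:general}. We add a hierarchy of Gaussian fields to the Hamiltonian, together with a mass term. The mass is chosen so that the enriched model keeps the statistical tilt symmetry of the original one: a translation of the configuration can be absorbed into the fields. The derivatives of the enriched free energy then involve only distances between replicas, and these distances obey an exact sum rule. Since $D_x$ is concave on all of $[0,\infty)$, Guerra's interpolation \cite{Guerra} gives the upper bound with no error term.

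The lower bound needs the distance between two replicas to concentrate at each site. The usual arguments derive this from concentration of the total free energy. They are not suited to our setting, since the standard bound $\sqrt{N|\Om|}$ on its fluctuations exceeds the energy of one site once $|\Om|\gg N$. Instead we use an idea of Aronow and Lopatto \cite{AL}: given a sampled configuration, the Gaussian data have a log-concave law, so the Brascamp--Lieb inequality applies. In \cite{AL}, and in the extension by Boursier and Mourrat \cite{BoM}, the conditioning is removed by a finite symmetry group that acts transitively on configurations. Here translations act transitively, but they change the elastic energy. In Section \ref{sec:conc} we show that after recentering at the sample, the sample itself becomes one more external field, and the \emph{joint} law is log-concave. The resulting variance bound at a site involves only that site's block of a Hessian. This is the source of the uniformity in $\Om$.

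Section \ref{sec:proof} finishes the proof. For the lower bound, the interpolation path solves a differential equation, as in the adaptive interpolation of Barbier and Macris \cite{BaM}. Appendix \ref{app} contains two approximation lemmas.

\subsection{Related Works}

The closest results are those of Ben Arous and Kivimae. The formula of \cite{BK1} is a supremum over radii of an infimum over measures and paths. It is proved by a reduction to spherical models, the cavity method, and Panchenko's synchronization \cite{Pan}. It assumes an exponential moment for $\nu_B$ and gives no rate. For that model, the reduction to a single scalar order parameter was proved in \cite{BK2}, and the last assertion of Theorem \ref{thm:general} is the analogue for our functional. The large-$N$ mean-squared displacement of the periodic chain was computed in \cite{BK3} by differentiating a perturbed free energy. Theorem \ref{thm:twopoint} is a quantitative version of that argument.

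For one site, Klimovsky \cite{Kli} computed the free energy of Gaussian fields with isotropic increments. The complexity of the elastic manifold was computed by Fyodorov and Le Doussal \cite{FL}, and rigorously by Ben Arous, Bourgade and McKenna \cite{BBM}. A recent replica analysis of the ground state is given in \cite{FLL}. For the Brownian polymer in fixed dimension, estimates on the free energy appear in \cite{RT,Lac}.

In spin glass theory, \cite{AL} gives a quantitative Parisi formula for the Sherrington--Kirkpatrick model without external field. In \cite{BoM}, the overlap fluctuations of multi-species Ising models at fixed magnetization are bounded in terms of $N$ and a lower bound on the slope of the path. Section \ref{sec:conc} follows this general scheme. Non-convex spherical models have recently been solved by Chen and Mourrat \cite{CM} and by Chen \cite{Chen}. These formulas concern a fixed number of species or spin components, which corresponds here to a fixed number of sites. We know of no earlier Parisi formula for the elastic manifold that has a rate of convergence or is uniform in the volume.

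\subsection{Notation}

A matrix indexed by $\Om$ acts on $(\R^N)^\Om$ through the site index, and $u\cdot v$ is the Euclidean inner product. A function on $\Om$ is identified with the corresponding diagonal matrix. For a matrix $H$ on $(\R^N)^\Om$, we write $H^x$ for its $N\times N$ diagonal block at $x$. The trace $\Tr$ is not normalized, $\|\cdot\|_F$ is the Frobenius norm, and inequalities between symmetric matrices refer to the positive semi-definite order. We write $\gamma_A$ for the Gaussian probability measure on $(\R^N)^\Om$ with density proportional to $e^{-u\cdot Au/2}$.

\section{From the General Model to Lattices and Polymers}\label{sec:apps}

This section derives Theorems \ref{thm:main} and \ref{thm:twopoint}--\ref{thm:polymer} from Theorem \ref{thm:general}. We start with three facts that follow directly from the definitions. First, the substitution $\sigma\mapsto\beta^2\sigma(\beta\,\cdot)$ gives
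\begin{equation}\label{eq:scaling}
F_{N,\beta}(A,\bD)=\beta^{-1}F_{N,1}(\beta A,\beta^2\bD),\qquad P_\beta(A,\bD)=\beta^{-1}P_1(\beta A,\beta^2\bD).
\end{equation}
Second, Jensen's inequality and the constant choice $\sigma_x=D_x'(G_{xx}/\beta)$ give
\begin{equation}\label{eq:trivial}
F_{N,\beta}\ge0,\qquad P_\beta\le\frac\beta2\sum_xD_x\Big(\frac{G_{xx}}\beta\Big)\le\frac12\sum_xD_x'(0)G_{xx},
\end{equation}
and the outer bounds also hold for $\beta=\infty$. Third, replacing $\sigma_x$ by $\min(\sigma_x,D_x'(0))$ does not change $\theta_x(\sigma_x)$ and does not increase $K^{\sigma_x}$ or $\sigma_x(0)$. So in all our infima we may assume that
\begin{equation}\label{eq:trunc}
\sigma_x\le D_x'(0),\quad\text{and hence}\quad K^{\sigma_x}(m)\le mD_x'(0).
\end{equation}

\subsection{The Lattice Model and the Two-Point Function}

\begin{corr}\label{cor:bounded}
If $D_x\le b$ and $D_x'(0)G_{xx}\le\kappa$ for all $x$, then for all $\beta\in(0,\infty]$,
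\[
0\le P_\beta(A,\bD)-F_{N,\beta}(A,\bD)\le\tfrac{13}2|\Om|(b\kappa^3/N)^{1/5}.
\]
\end{corr}
\begin{proof}
Let $\delta=(b\kappa^3/N)^{1/5}$. If $\delta>\kappa$, use \eqref{eq:trivial}. Otherwise take $a=\delta/b$ and $\epsilon=\delta/\kappa$ in \eqref{eq:general}. The three terms are then at most $\delta/2$, $5\delta$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As in \cite[Lemma 2.1]{BK1}, translating the first coordinate of every $u(x)$ by $\sqrt Nh/\mu$ removes the external field. It lowers the energy by $NL^dh^2/2\mu$ and preserves the law of the disorder. We are then in the general model with $A=\mu I-t\Delta$ and $D_x=D$. The translations of the torus act transitively and $G_{xx}=\ell_{L,\mu}'(0)\le1/\mu$. Hence $P_\beta(A,\bD)=L^dP_\beta(\ell_{L,\mu})$. Corollary \ref{cor:bounded} with $b=B(0)$ and $\kappa=2|B'(0)|/\mu$ gives \eqref{eq:main} and \eqref{eq:mainGS}, since $\frac{13}28^{1/5}<10$.

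The function $\ell_{L,\mu}$ is obtained from $\ell_{\infty,\mu}$ by rounding $q$ to the nearest point of $(2\pi/L)\Z^d$. This multiplies $\mu+t\omega(q)$ by a factor in $[(1+\alpha)^{-1},1+\alpha]$, where $\alpha=2\pi td/\mu L$. We have $\log(1+(1+\alpha)y)\le(1+\alpha)\log(1+y)$ for $y\ge0$, and $\theta\ge0$. So each of $P_\beta(\ell_{L,\mu})$ and $P_\beta(\ell_{\infty,\mu})$ is at most $1+\alpha$ times the other. The choice $\sigma\equiv D'(0)$ bounds both by $|B'(0)|/\mu$, and \eqref{eq:Lrate} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twopoint}]
Write $\delta=\cP_\beta(\bs;A)-F_{N,\beta}(A,\bD)$ and $M=\cP_\beta(\bs;A)+\beta^{-1}\Tr(GQGQ)$. We have $0\le\delta\le M$ and may assume that $0<M<\infty$. For $|\lambda|\le\frac12$, put $A_\lambda=A+\lambda Q$ and
\[
\varphi(\lambda)=F_{N,\beta}(A_\lambda,\bD)-\frac{\log\det A_\lambda}{2\beta},\qquad \psi(\lambda)=\cP_\beta(\bs;A_\lambda)-\frac{\log\det A_\lambda}{2\beta}.
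\]
Theorem \ref{thm:general} gives $\varphi\le\psi$, and differentiation gives $\psi'(0)=-\frac12\Tr QS^{\bs}$. By Jensen's inequality,
\[
\varphi(\lambda)-\varphi(0)=\frac1{\beta N}\E\log\big\langle e^{-\beta\lambda u\cdot Qu/2}\big\rangle\ge-\frac\lambda2\Tr QS.
\]
The case $Q=A$, $\lambda=-\frac12$ shows that $S$ is finite.

Next we bound $\psi''$. The matrix $R=A_\lambda^{-1/2}QA_\lambda^{-1/2}$ has operator norm at most $2$, and $\Tr R^2\le4\Tr(GQGQ)$. For $K\ge0$, let $J=A_\lambda^{1/2}(A_\lambda+K)^{-1}A_\lambda^{1/2}$, so that $0<J\le I$. Then
\begin{align*}
\partial_\lambda^2\Tr(A_\lambda^{-1}K)&=2\Tr(R^2A_\lambda^{-1/2}KA_\lambda^{-1/2})\le8\Tr(A_\lambda^{-1}K),\\
\partial_\lambda^2\log\det(I+A_\lambda^{-1}K)&=\Tr\big((R^2+RJR)(I-J)\big)\le8\Tr(I-J)\le8\log\det(I+A_\lambda^{-1}K).
\end{align*}
Also $\cP_\beta(\bs;A_\lambda)\le2\cP_\beta(\bs;A)$, because $A_\lambda^{-1}\le2G$. Therefore $\psi''\le16M$. Using both signs of $\lambda$, we obtain
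\[
|\Tr Q(S-S^{\bs})|\le2\delta/|\lambda|+16M|\lambda|.
\]
Letting $|\lambda|\to\frac12\sqrt{\delta/M}$ proves the inequality.

In the lattice model we may take $h=0$. Define $Q$ by $u\cdot Qu=\frac\mu4\sum_z\|u(x+z)-u(y+z)\|^2$. Then $0\le Q\le\mu I\le A$, and $\Tr QS=\frac\mu4L^d\,\E\langle\|u(x)-u(y)\|_N^2\rangle$. Apply the inequality in two dimensions $N<N'$ with the same $\bs$, taken along a minimizing sequence. Then $\delta=O(L^dN^{-1/5})$ and $M=O(L^d)$, so the two mean-squared displacements differ by $O(N^{-1/10})$.
\end{proof}

\subsection{Removing the Mass}

Our first comparison lemma controls changes of both the mass and the boundary condition.

\begin{lem}\label{lem:elastic}
Suppose that $b=\sum_x\sup D_x$ and all $D_x'(0)$ are finite. Let $0<A'\le A$ and $\cL=\log\det A-\log\det A'$. Then for all $N$ and all $\beta\in(0,\infty]$,
\[
0\le F_{N,\beta}(A',\bD)-F_{N,\beta}(A,\bD)\le\sqrt{b\cL}.
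\]
\end{lem}
\begin{proof}
By \eqref{eq:scaling} and the convergence $F_{N,\beta}\to F_{N,\infty}$ shown in Section \ref{sec:zero}, we may take $\beta=1$. The free energy depends only on the law of the increments of the $V_x$. So we may take $W(u)=-\sum_xV_x(u(x))$ to be stationary with variance $Nb$. Let $Z=\int e^Wd\gamma_A$ and $Z'=\int e^Wd\gamma_{A'}$. The measure $\gamma_{A'}$ is a mixture of translates of $\gamma_A$, so Jensen's inequality gives the lower bound.

For the upper bound, the monotonicity just proved lets us replace $A$ by $A+\delta I$ and send $\delta\to0$ at the end. Thus we may assume that $J=A-A'>0$. For $w\in(\R^N)^\Om$, let
\[
Y(w)=\int e^{W(u)-(u-w)\cdot J(u-w)/2}\gamma_{A'}(du).
\]
Completing the square shows that $Y(w)$ has the law of $Ze^{-N\cL/2-w\cdot(J-JGJ)w/2}$. Moreover $\det(J-JGJ)=\det(JGA')=e^{-\cL}\det J$. For $0<m\le1$, concavity gives
\[
Y(w)^m\ge(Z')^m\big\langle e^{-m(u-w)\cdot J(u-w)/2}\big\rangle',
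\]
where $\langle\cdot\rangle'$ is the Gibbs average for $A'$. Taking expectations and integrating in $w$ yields $\E(Z')^m\le e^{N\cL/2}\E Z^m$. Gaussian concentration gives $\log\E Z^m\le m\E\log Z+m^2Nb/2$. Therefore
\[
N^{-1}(\E\log Z'-\E\log Z)\le\tfrac12(mb+\cL/m).
\]
If $\cL\le b$, take $m=\sqrt{\cL/b}$. Otherwise use $\E\log Z\ge0$ and $\E\log Z'\le Nb/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:massless}]
Fix an auxiliary mass $\mu>0$. Keeping only the first term of $\omega$ gives
\begin{equation}\label{eq:green}
\ell_{\infty,\mu}'(0)=\ell_{\infty,0}'(\mu)\le\frac1{\sqrt{\mu^2+4\mu t}}\le\frac1{2\sqrt{\mu t}},\qquad \Lambda:=\ell_{\infty,0}(\mu)\le\sqrt{\mu/t}.
\end{equation}
The first inequality is an equality when $d=1$.

We first compare the free energies. For $L\ge3$, both $A_L^0$ and the periodic matrix $A=\mu I-t\Delta$ are bounded above by $\hat A=\mu I-t\Delta^{\mathrm f}+2t\diag(n)$. The matrix $\hat A-A$ has bounded norm and rank $O(L^{d-1})$, so $\log\det\hat A-\log\det A=O(L^{d-1})$. Reducing $n_0$ to the indicator of one site and applying the matrix-tree theorem gives
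\[
\det A_L^0\ge tL^{-d}\prod_{j\in\{0,\dots,L-1\}^d\setminus\{0\}}t\omega(\pi j/L).
\]
Passing from Riemann sums to integrals, we get $\limsup_LL^{-d}(\log\det\hat A-\log\det A_L^0)\le\Lambda$. Two applications of Lemma \ref{lem:elastic} now give
\begin{equation}\label{eq:massF}
\limsup_{L\to\infty}L^{-d}|F_{N,\beta}(A_L^0,\bD)-F_{N,\beta}(A,\bD)|\le\sqrt{B(0)\Lambda}.
\end{equation}

Next we show that
\begin{equation}\label{eq:massP}
0\le P_\beta(\ell_{\infty,0})-P_\beta(\ell_{\infty,\mu})\le\sqrt{B(0)\Lambda}.
\end{equation}
Write $\ell=\ell_{\infty,\mu}$, so that $\ell\le\ell_{\infty,0}\le\Lambda+\ell$. This gives the lower bound. Let $a=\sqrt{\Lambda/B(0)}$ and note that $\theta(0)\le B(0)$. If $a\ge\beta$, the choice $\sigma\equiv0$ gives the upper bound. Otherwise take any $\sigma\in\mathscr S_\beta$ and put $K=K^\sigma$, $c=\int_0^a\sigma$ and $\tilde\sigma=\sigma1_{[a,\beta)}$. Then $K^{\tilde\sigma}=(K+c)1_{[a,\beta)}$. The derivative of $m^{-1}\int_0^m\sigma$ is $K(m)/m^2$, so $c/a=\sigma(0)+\int_0^aK(m)m^{-2}dm$. Since $\ell$ is concave and $K$ is non-decreasing,
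\[
\int_a^\beta\big(\ell(K+c)-\ell(K)\big)\frac{dm}{m^2}\le\frac ca\ell'(K(a))\le\ell'(0)\sigma(0)+\int_0^a\ell(K)\frac{dm}{m^2}.
\]
Hence $\cP_\beta(\tilde\sigma;\ell_{\infty,0})\le\cP_\beta(\sigma;\ell)+\frac12(aB(0)+\Lambda/a)$, which proves \eqref{eq:massP}.

Combine \eqref{eq:green}--\eqref{eq:massP} with \eqref{eq:Lrate} and Corollary \ref{cor:bounded}, using $G_{xx}\to\ell_{\infty,\mu}'(0)$. The limit superior in the theorem is at most
\[
2B(0)^{1/2}\Big(\frac\mu t\Big)^{1/4}+\frac{13}2\left(\frac{B(0)|B'(0)|^3}{(\mu t)^{3/2}N}\right)^{1/5}.
\]
Let $\delta^{11}=B(0)^4|B'(0)|^3/(t^3N)$ and $\mu=t\delta^4/B(0)^2$. The two terms then equal $2\delta$ and $\frac{13}2\delta$.
\end{proof}

\subsection{The Continuum Limit}

The second comparison lemma is proved at the end of Section \ref{sec:enriched}.

\begin{lem}\label{lem:coarse}
Let $D$ be of the form \eqref{eq:bernstein}, and suppose that $r\mapsto D(r^2)$ is $\kappa$-Lipschitz. Given a map $\pi:\Om\to\Om$, let $D_x=D$ and $\tilde D_x=|\pi^{-1}(x)|D$. Then for all $N$,
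\[
|F_{N,1}(A,\bD)-F_{N,1}(A,\tilde\bD)|\le\frac\kappa2\sum_x\big(G_{xx}-2G_{x\pi(x)}+G_{\pi(x)\pi(x)}\big)^{1/2}.
\]
\end{lem}

The function \eqref{eq:D} satisfies the hypothesis, since $rD'(r^2)\le\min(rD'(0),B(0)/r)$. Sites with $\tilde D_x=0$ can be integrated out. So $F_{N,1}(A,\tilde\bD)$ is the free energy of a model on $\pi(\Om)$ whose Green function is the restriction of $G$.

\begin{proof}[Proof of Theorem \ref{thm:polymer}]
(i) By \eqref{eq:scaling} we may take $\beta=1$. Measure distance on the chain so that neighbors are $\eta$ apart. For real $v$, the Cauchy--Schwarz inequality gives $(v(x)-v(y))^2\le t^{-1}|x-y|\,v\cdot Av$. Averaging $v(x)^2\le2v(y)^2+2(v(x)-v(y))^2$ over $|x-y|\le1$ gives $v(x)^2\le Cv\cdot Av$. Equivalently,
\[
G_{xx}-2G_{xy}+G_{yy}\le|x-y|/t,\qquad G_{xx}\le C.
\]
Let $\eta_0=N^{-2/7}$. If $\eta\ge\eta_0$, Corollary \ref{cor:bounded} bounds $P_1-F_{N,1}$ by $CT(\eta N)^{-1/5}\le CTN^{-1/7}$.

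If $\eta<\eta_0$, split the chain into at most $3T/\eta_0$ arcs with at most $\eta_0/\eta$ sites each, and let $\pi$ send each arc to one of its sites. Apply Lemma \ref{lem:coarse} to $\eta D$. In every dimension the free energy changes by at most $CT\sqrt{\eta_0}$, so the same bound holds for the change in its limit $P_1$. For the model on $\pi(\Om)$, Corollary \ref{cor:bounded} gives an error of at most $CT(\eta_0N)^{-1/5}$. Both quantities are $CTN^{-1/7}$.

For the displacement, repeat the last paragraph of the proof of Theorem \ref{thm:twopoint} with $\eta\mu/4$ in place of $\mu/4$. Here $\Tr(GQGQ)\le\Tr GQ\le\eta\mu\Tr G\le CT$, and $P_1\le CT$ by \eqref{eq:trivial}.

(ii) Let $\eta=N^{-2/13}$. By Jensen's inequality, changing $T$ by at most $\eta$ changes $\E\log\mathcal Z_{N,T}$ by at most $NB(0)\eta/2$. So we may assume that $T/\eta$ is an integer. Define $\mathcal Z^\eta$ by replacing $\mathsf b_s$ with $\mathsf b_{\eta\lceil s/\eta\rceil}$. This is the model of Theorem \ref{thm:massless} with $d=1$, $L=T/\eta$, $t=1/\eta$, $\beta=1$, correlator $\eta B$, and one pinned end. Its Green function is that of Brownian motion. For every integer $j\ge1$, Lemma \ref{lem:coarse} gives
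\[
|\E\log\mathcal Z^{\eta/j}-\E\log\mathcal Z^\eta|\le CNT\sqrt\eta.
\]
For each continuous path, the discretized energy converges in $L^2$ as $j\to\infty$, and its variance is $NTB(0)$. By Lemma \ref{lem:conv}, we may therefore replace $\mathcal Z^{\eta/j}$ by $\mathcal Z_{N,T}$ in this bound.

Theorem \ref{thm:massless} and the substitution $\sigma\mapsto\eta\sigma$ give
\[
\limsup_{T\to\infty}\big|(NT)^{-1}\E\log\mathcal Z^\eta-P_1(\ell^\eta)\big|\le C(\eta N)^{-1/11},\qquad \ell^\eta(K)=\int_0^K\frac{dv}{\sqrt{4v+\eta^2v^2}},
\]
where the expression for $\ell^\eta$ comes from \eqref{eq:green}. We have $\ell^\eta(K)\le\sqrt K\le(1+\eta^2K)\ell^\eta(K)$. By \eqref{eq:trunc} and $P_1(\ell^\eta)\le B(0)/2$, replacing $\ell^\eta$ by the square root changes $P_1$ by at most $C\eta^2$. All three errors are $O(N^{-1/13})$.
\end{proof}

\section{The Enriched Free Energy and the Tilt Symmetry}\label{sec:enriched}

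We now build the interpolating model, with $\beta=1$ and with $N$, $\Om$ and $A$ fixed. As the disorder is symmetric in law, we reverse its sign. To keep all integrals finite-dimensional, we work with \emph{trigonometric fields}, by which we mean finite sums
\begin{equation}\label{eq:trig}
V_x(v)=\sum_ic_{x,i}\big(g_{x,i}\cos(\zeta_{x,i}\cdot v)+g_{x,i}'\sin(\zeta_{x,i}\cdot v)\big)=:g_x\cdot\phi_x(v),
\end{equation}
where $g=(g_x)_{x\in\Om}$ is a standard Gaussian vector. Put $\Gamma_x(v)=\frac1{2N}\E(V_x(v)-V_x(0))^2$. By Lemma \ref{lem:trig}, for each $\delta>0$ we may choose these fields so that
\begin{equation}\label{eq:delta}
\big|\Gamma_x(v)-D_x\big(\tfrac12\|v\|_N^2\big)\big|\le\delta\big(1+\tfrac12\|v\|_N^2\big),
\end{equation}
and so that their free energies converge to the original ones as $\delta\to0$.

\subsection{The Hierarchy of Fields}

For $\tau\in[0,\infty)^\Om$, let $W_g(u)=\sum_x\sqrt{\tau_x}\,V_x(u(x))$. Fix $k\ge0$ and
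\[
0=m_0<m_1<\dots<m_k<m_{k+1}=1,\qquad p_j=m_{j+1}-m_j.
\]
Given $s=(s_1,\dots,s_k)$ with $s_j\in[0,\infty)^\Om$, let
\[
K_j=\sum_{i=1}^jm_is_i,\qquad A_j=A+K_j,\qquad z_j=\sqrt{s_j}\,\xi_j,\qquad y_j=\sum_{i=1}^jz_i,
\]
where the $\xi_j$ are independent standard Gaussian vectors in $(\R^N)^\Om$. Define
\begin{align*}
\Phi_k(g,y)&=\log\int\exp\big(W_g(u)+y\cdot u-\tfrac12u\cdot K_ku\big)\gamma_A(du),\\
\Phi_{j-1}(g,y)&=m_j^{-1}\log\E_{\xi_j}\exp\big(m_j\Phi_j(g,y+z_j)\big),
\end{align*}
and let $\Psi(\tau,s)=N^{-1}\E\Phi_0(g,0)$. Then $\Psi(1,0)$ is the free energy of the model with disorder \eqref{eq:trig}. By H\"older's inequality, each $\Phi_j$ is jointly convex in $(g,y)$.

When $\tau=0$ the integrals are Gaussian. Put $\cL_j=\log\det(I+GK_j)$. Since $A_j-m_js_j=A_{j-1}>0$, backward induction gives
\[
\Phi_j(g,y)=\frac12y\cdot A_j^{-1}y-\frac N2\cL_k+\frac N2\sum_{i>j}\frac{\cL_i-\cL_{i-1}}{m_i}.
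\]
Summing by parts, we get
\begin{equation}\label{eq:initial}
\Psi(0,s)=\frac12\sum_{j=1}^k\Big(\frac1{m_j}-\frac1{m_{j+1}}\Big)\log\det(I+GK_j).
\end{equation}
For general $\tau$, each $\Phi_j$ differs from its value at $\tau=0$ by at most $\|W_g\|_\infty\le C\|g\|$. The resulting Gaussian bounds are locally uniform in $(\tau,s)$. They justify the differentiations and integrations by parts below, and they show that all the averages we use are continuous in $(\tau,s)$.

From now on, $\E$ refers to the law of $(g,\xi_1,\dots,\xi_k,u)$ constructed as follows. Let $\cF_j$ be the $\sigma$-algebra generated by $g,\xi_1,\dots,\xi_j$. The vector $g$ is standard Gaussian. Given $\cF_{j-1}$, the vector $\xi_j$ has density $\exp(m_j\Phi_j(g,y_j)-m_j\Phi_{j-1}(g,y_{j-1}))$ with respect to the standard Gaussian law. Given $\cF_k$, the configuration $u$ is drawn from the Gibbs measure that defines $\Phi_k(g,y_k)$. The joint Lebesgue density is proportional to
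\begin{equation}\label{eq:density}
\exp\Big(W_g(u)+y_k\cdot u-\frac12u\cdot A_ku-\sum_{j=0}^kp_j\Phi_j(g,y_j)-\frac12\|g\|^2-\frac12\sum_{j=1}^k\|\xi_j\|^2\Big).
\end{equation}
We set
\[
M_j=\E[u\mid\cF_j],\qquad\Sigma_j=\Cov(u\mid\cF_j),\qquad H_j=\nabla_y^2\Phi_j(g,y_j).
\]
Under $\E_j$, we let $u$ and $u'$ be conditionally independent copies of $u$ given $\cF_j$. The quantities of main interest are
\[
X_x=\tfrac12\|u(x)-u'(x)\|_N^2,\qquad r_j(x)=\E_jX_x=N^{-1}\E\Tr\Sigma_j^x.
\]
Conditioning reduces variance, so $r_0(x)\ge\dots\ge r_k(x)\ge0$.

\begin{lem}\label{lem:deriv}
We have $M_j=\nabla_y\Phi_j(g,y_j)$ and
\begin{equation}\label{eq:hessian}
H_j=m_j\Sigma_j+\sum_{l=j}^kp_l\E[\Sigma_l\mid\cF_j],\qquad m_{j+1}\Sigma_j\le H_j\le\Sigma_j.
\end{equation}
The function $\Psi$ is continuously differentiable up to the boundary of its domain, with
\begin{equation}\label{eq:deriv}
\frac{\partial\Psi}{\partial\tau_x}=\frac12\sum_{j=0}^kp_j\E_j\Gamma_x(u(x)-u'(x)),\qquad\frac{\partial\Psi}{\partial s_j(x)}=\frac12\sum_{l=j}^kp_lr_l(x).
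\end{equation}
\end{lem}
\begin{proof}
At the last level, $\nabla\Phi_k=M_k$ and $H_k=\Sigma_k$. Differentiating the recursion gives $\nabla\Phi_{j-1}=\E[\nabla\Phi_j\mid\cF_{j-1}]$ and
\begin{equation}\label{eq:Hrec}
H_{j-1}=\E[H_j\mid\cF_{j-1}]+m_j\Cov(M_j\mid\cF_{j-1}).
\end{equation}
Since $\Cov(M_j\mid\cF_{j-1})=\Sigma_{j-1}-\E[\Sigma_j\mid\cF_{j-1}]$, the identity in \eqref{eq:hessian} follows by backward induction. The inequalities follow from $0\le\E[\Sigma_l\mid\cF_j]\le\Sigma_j$.

The parameter $s_j(x)$ appears in the variance of $z_j(x)$ and in $K_k$. Applying the heat equation to the first occurrence gives
\[
N\frac{\partial\Psi}{\partial s_j(x)}=\frac12\E\big[\Tr H_j^x+m_j\|M_j(x)\|^2\big]-\frac{m_j}2\E\|u(x)\|^2=\frac12\E\Tr(H_j^x-m_j\Sigma_j^x).
\]
With \eqref{eq:hessian}, this is the second formula in \eqref{eq:deriv}. Similarly, $N\partial_{\tau_x}\Psi$ is half the expected Laplacian of $\Phi_0$ in the variable $\sqrt{\tau_x}g_x$. This variable is an external field for $\phi_x(u(x))$. The computation that gave $H_0$ therefore shows that the expected Laplacian equals
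\[
\sum_jp_j\E\Tr\Cov(\phi_x(u(x))\mid\cF_j)=\frac12\sum_jp_j\E_j\|\phi_x(u(x))-\phi_x(u'(x))\|^2.
\]
Finally, $\|\phi_x(v)-\phi_x(v')\|^2=2N\Gamma_x(v-v')$.
\end{proof}

We also need a crude moment bound. When $\tau=0$, the configuration $u$ is a centered Gaussian vector, and by \eqref{eq:hessian} its covariance is at most $G/m_1$. By \eqref{eq:density}, turning on $\tau$ multiplies the joint density by at most $e^{2\|W_g\|_\infty}$. Hence, for $\tau\in[0,1]^\Om$,
\begin{equation}\label{eq:moment}
\E(1+\|u\|)^6\le C_*.
\end{equation}
The constant $C_*$ depends on $N$, $A$, $m_1$ and the fields \eqref{eq:trig}, but not on $k$, $s$ or $m_2,\dots,m_k$. It will only multiply terms that vanish as $k\to\infty$.

\subsection{The Tilt Symmetry}

For each $w\in(\R^N)^\Om$ there is an orthogonal matrix $O_w$ such that $W_g(\cdot+w)=W_{O_wg}$. It rotates each pair $(g_{x,i},g_{x,i}')$ in \eqref{eq:trig}. For $k=0$, the next lemma is the statistical tilt symmetry of the physics literature \cite{SVBO}.

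\begin{lem}\label{lem:tilt}
For $0\le j\le k$ and all $g,y,w$,
\begin{equation}\label{eq:tilt}
\Phi_j(g,y+A_jw)=\Phi_j(O_wg,y)+y\cdot w+\tfrac12w\cdot A_jw.
\end{equation}
Consequently $\sum_jp_j\E\Sigma_j=G$ as matrices on $(\R^N)^\Om$. In particular,
\begin{equation}\label{eq:sumrule}
\sum_{j=0}^kp_jr_j(x)=G_{xx},\qquad\sum_{j=1}^km_j\big(r_{j-1}(x)-r_j(x)\big)\le G_{xx}.
\end{equation}
\end{lem}
\begin{proof}
For $j=k$, substitute $u\mapsto u+w$ in the integral. Suppose that \eqref{eq:tilt} holds for some $j\ge1$. Shifting $\xi_j$ by $m_j\sqrt{s_j}\,w$ and using $A_{j-1}+m_js_j=A_j$ gives
\[
e^{m_j\Phi_{j-1}(g,y+A_{j-1}w)}=\E_{\xi_j}\exp\big(m_j\Phi_j(g,y+z_j+A_jw)-m_jz_j\cdot w-\tfrac12m_j^2w\cdot s_jw\big),
\]
where $\E_{\xi_j}$ is the standard Gaussian expectation. After inserting \eqref{eq:tilt}, the terms $z_j\cdot w$ cancel and we obtain \eqref{eq:tilt} for $j-1$.

Since $O_wg$ has the same law as $g$, the case $j=0$ gives $\E\Phi_0(g,y)=\E\Phi_0(g,0)+\frac12y\cdot Gy$. Thus $\E H_0=G$, and by \eqref{eq:hessian} this is the stated matrix identity. Taking the trace of the block at $x$ gives the first part of \eqref{eq:sumrule}. By summation by parts, the second sum equals $G_{xx}-r_k(x)$.
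\end{proof}

Combining \eqref{eq:delta}, \eqref{eq:deriv} and \eqref{eq:sumrule} gives
\begin{equation}\label{eq:dtau}
\Big|\frac{\partial\Psi}{\partial\tau_x}-\frac12\sum_{j=0}^kp_j\E_jD_x(X_x)\Big|\le\frac\delta2(1+G_{xx}).
\end{equation}
We write $O(\delta)$ for errors of this kind. The implied constants do not depend on $k$, $s$ or the fields \eqref{eq:trig}.

\begin{proof}[Proof of Lemma \ref{lem:coarse}]
Take $k=0$, and move $\tau$ linearly from $\tau_x=1$ to $\tau_x=|\pi^{-1}(x)|$. By \eqref{eq:dtau}, the derivative of $\Psi$ along this segment is
\[
\frac12\sum_x\E_0\big[D(X_{\pi(x)})-D(X_x)\big]+O(\delta).
\]
Let $v=(u-u')/\sqrt2$. Then $|D(X_y)-D(X_x)|\le\kappa\|v(y)-v(x)\|_N$, and Lemma \ref{lem:tilt} gives $\E_0\|v(y)-v(x)\|_N^2=G_{xx}-2G_{xy}+G_{yy}$. Apply the Cauchy--Schwarz inequality, integrate along the segment, and let $\delta\to0$.
\end{proof}

\section{Log-Concavity and the Concentration of Distances}\label{sec:conc}

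The goal of this section is to show that $X_x$ concentrates as soon as the variances $s_j(x)$ are not too small. Fix $a\in(0,1)$ and $\epsilon\in(0,1]$. For $k\ge1$ and $1\le j\le k$, choose
\begin{equation}\label{eq:grid}
p=\frac{1-a}k,\qquad m_j=a+(j-1)p,\qquad s_j^0(x)=\frac{\lambda_xp}{m_j^{3/2}},\qquad\lambda_x=\frac1{\epsilon^3\sqrt a\,NG_{xx}}.
\end{equation}
Thus $p_0=a$ and $p_j=p$ for $1\le j\le k$.

\begin{prop}\label{prop:conc}
For all sufficiently large $k$, the following holds for every $\tau\in[0,1]^\Om$, every $s\ge s^0$ and every $x\in\Om$:
\[
\sum_{j=1}^kp\,\E_j|X_x-r_j(x)|\le20\epsilon G_{xx}.
\]
\end{prop}

The threshold for $k$ may depend on $N$, $A$, $a$, $\epsilon$ and the fields \eqref{eq:trig}. This is harmless, because $k$ does not appear in \eqref{eq:general}. For the rest of the section we fix $x$ and write
\[
r_j=r_j(x),\qquad\rho_j=\|u(x)-M_j(x)\|_N^2,\qquad\chi_j=N^{-1}\E\|H_j^x\|_F^2,
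\]
so that $\E\rho_j=r_j$. We first bound the fluctuations of the $\rho_j$ in terms of the $\chi_j$, and then bound the $\chi_j$.

\subsection{The Environment Seen from a Sample}

We use the following form of the Brascamp--Lieb inequality.

\begin{theorem}[Theorem 4.1, \cite{BL}]\label{thm:BL}
Let $U\in C^2(\R^n)$ have an everywhere positive definite Hessian, and suppose that $e^{-U}$ is integrable. Under the probability measure proportional to $e^{-U}$, every square-integrable $f\in C^1(\R^n)$ satisfies $\Var f\le\E[\nabla f\cdot(\nabla^2U)^{-1}\nabla f]$.
\end{theorem}

\begin{lem}\label{lem:var}
For every $I\subseteq\{0,\dots,k\}$,
\[
\Var\Big(\sum_{j\in I}p_j\rho_j\Big)\le\frac4N\sum_{j\in I}\frac{p_j\chi_j}{m_{j+1}}.
\]
\end{lem}
\begin{proof}
We change variables from $(g,\xi,u)$ to $\vartheta=(\hat g,\hat\xi,\hat y_0)$, where
\[
\hat g=O_ug,\qquad\hat\xi_j=\xi_j-m_j\sqrt{s_j}\,u,\qquad\hat y_0=-Au.
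\]
This is a bijection with constant Jacobian. Put $\hat z_j=\sqrt{s_j}\,\hat\xi_j$ and $\hat y_j=\hat y_0+\sum_{i\le j}\hat z_i$, so that $y_j=\hat y_j+A_ju$. Let $\varphi_j(\vartheta)=\Phi_j(\hat g,\hat y_j)$, which is a convex function of $\vartheta$. We have $W_g(u)=W_{\hat g}(0)$ and $\|g\|=\|\hat g\|$. The remaining terms of \eqref{eq:density} become, by \eqref{eq:tilt},
\begin{align*}
y_k\cdot u-\tfrac12u\cdot A_ku&=\hat y_k\cdot u+\tfrac12u\cdot A_ku,\\
\Phi_j(g,y_j)&=\varphi_j(\vartheta)+\hat y_j\cdot u+\tfrac12u\cdot A_ju,\\
\tfrac12\|\xi_j\|^2&=\tfrac12\|\hat\xi_j\|^2+m_j\hat z_j\cdot u+\tfrac12m_j^2u\cdot s_ju.
\end{align*}
Since $\sum_{j\ge i}p_j=1-m_i$, we also have
\[
\hat y_k-\sum_jp_j\hat y_j=\sum_jm_j\hat z_j,\qquad A_k-\sum_jp_jA_j=\sum_jm_j^2s_j.
\]
So every term of \eqref{eq:density} that contains $u$ explicitly cancels. The density of $\vartheta$ is proportional to $e^{-U}$, where
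\[
U(\vartheta)=\frac12\|\hat g\|^2+\frac12\sum_{j=1}^k\|\hat\xi_j\|^2-W_{\hat g}(0)+\sum_{j=0}^kp_j\varphi_j(\vartheta).
\]
The term $W_{\hat g}(0)$ is linear, so $\nabla^2U\ge\sum_jp_j\nabla^2\varphi_j\ge0$. In fact $\nabla^2U>0$. The quadratic terms give strict positivity in any direction that moves $(\hat g,\hat\xi)$. In a direction that moves only $\hat y_0$, it comes from $\nabla_y^2\Phi_k>0$.

Differentiating \eqref{eq:tilt} in $y$ gives $\nabla_{\hat y_0}\varphi_j=M_j-u$ and $\nabla_{\hat y_0}^2\varphi_j=H_j$. Let $e_j$ be the vector in $\vartheta$-space whose $\hat y_0(x)$ component is $M_j(x)-u(x)$ and whose other components vanish. Then $N\rho_j=\|\nabla_{\hat y_0(x)}\varphi_j\|^2$ has gradient $2(\nabla^2\varphi_j)e_j$. Put $f=N\sum_{j\in I}p_j\rho_j$. For every vector $v$, the Cauchy--Schwarz inequality gives
\[
(v\cdot\nabla f)^2\le4\Big(\sum_{j\in I}p_j\,v\cdot\nabla^2\varphi_jv\Big)\Big(\sum_{j\in I}p_j\,e_j\cdot\nabla^2\varphi_je_j\Big)\le4(v\cdot\nabla^2Uv)\sum_{j\in I}p_j\,e_j\cdot\nabla^2\varphi_je_j.
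\]
Take $v=(\nabla^2U)^{-1}\nabla f$ and apply Theorem \ref{thm:BL}, noting that $f$ is square-integrable by \eqref{eq:moment}. Since $H_j$ is $\cF_j$-measurable, we get
\[
\Var f\le4\sum_{j\in I}p_j\E\big[(u(x)-M_j(x))\cdot H_j^x(u(x)-M_j(x))\big]=4\sum_{j\in I}p_j\E\Tr(\Sigma_j^xH_j^x).
\]
The lemma follows from $\Sigma_j^x\le H_j^x/m_{j+1}$.
\end{proof}

\subsection{The Effect of the Fields}

If $H_{j-1}^x$ is large, then revealing $z_j(x)$ removes much of the variance of $u(x)$. The next lemma makes this precise.

\begin{lem}\label{lem:pin}
Let $\tau\in[0,1]^\Om$, $1\le j\le k$ and $0<\varsigma\le s_j(x)$. Then
\[
\varsigma\chi_{j-1}\le r_{j-1}-r_j+C_*\varsigma^2.
\]
\end{lem}
\begin{proof}
Write $z=z_j(x)$, $M=M_j(x)$, $H=H_{j-1}^x$ and $\bar s=s_j(x)$, and work conditionally on $\cF_{j-1}$. Gaussian integration by parts under the tilted law of $z_j$ gives $\E z=m_j\bar s\,\E M$. Together with \eqref{eq:Hrec}, it also gives
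\begin{align*}
\Cov(z,M)&=\bar s\big(\E H_j^x+m_j\Cov(M)\big)=\bar sH,\\
\Cov(z)&=\bar sI+m_j\bar s\Cov(M,z)=\bar s(I+m_j\bar sH).
\end{align*}
The joint covariance matrix of $(z,M)$ is positive semi-definite, so its Schur complement is too. Thus
\[
\Cov(M)\ge\bar sH^2(I+m_j\bar sH)^{-1}\ge\varsigma H^2(I+\varsigma H)^{-1}\ge\varsigma H^2-\varsigma^2H^3.
\]
Take the trace and the full expectation. The left side becomes $N(r_{j-1}-r_j)$. By \eqref{eq:hessian} and \eqref{eq:moment}, $\E\Tr H^3\le\E(\Tr\Sigma_{j-1})^3\le C_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
Apply Lemma \ref{lem:pin} with $\varsigma=s_j^0(x)$, multiply by $m_j$, and sum over $2\le j\le k$. Using \eqref{eq:sumrule}, together with $\chi_k\le C_*$ for the last term, we find that
\begin{equation}\label{eq:chisum}
\lambda_x\sum_{j=1}^k\frac{p\chi_j}{\sqrt{m_{j+1}}}\le G_{xx}+o(1)
\end{equation}
as $k\to\infty$, uniformly in $\tau$ and $s$.

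We group the levels into blocks. For $i\ge0$, let
\[
a_i=a(1+\epsilon)^i,\qquad I_i=\{1\le j\le k:a_i<m_{j+1}\le a_{i+1}\},\qquad v_i^2=\frac1N\sum_{j\in I_i}\frac{p\chi_j}{m_{j+1}}.
\]
These blocks partition $\{1,\dots,k\}$. Once $p\le\epsilon a$, we have $p|I_i|\le2\epsilon a_i$. We also have $\sum_i(1+\epsilon)^{-i/2}\le3.5/\epsilon$. So for large $k$, the Cauchy--Schwarz inequality and \eqref{eq:chisum} give
\begin{equation}\label{eq:vsum}
\sum_iv_i\le\Big(\sum_ia_i^{-1/2}\Big)^{1/2}\Big(\frac1N\sum_{j=1}^k\frac{p\chi_j}{\sqrt{m_{j+1}}}\Big)^{1/2}\le\Big(\frac4{\epsilon\sqrt a}\cdot\frac{G_{xx}}{\lambda_xN}\Big)^{1/2}=2\epsilon G_{xx}.
\end{equation}
Let $o_i=\max_{j,l\in I_i}(r_j-r_l)$, with $o_i=0$ for an empty block. The second part of \eqref{eq:sumrule} gives
\begin{equation}\label{eq:osum}
\sum_ip|I_i|o_i\le2\epsilon\sum_ia_io_i\le2\epsilon G_{xx}.
\end{equation}
Put $c_j=m_{j+1}^{-1}\sqrt{\chi_j/N}$. Then $N^{-2}\E\|\Sigma_j^x\|_F^2\le c_j^2$ by \eqref{eq:hessian}, and
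\begin{equation}\label{eq:csum}
\sum_{j\in I_i}pc_j\le(p|I_i|/a_i)^{1/2}v_i\le\sqrt2\,v_i.
\end{equation}

Next we compare two levels $j<l$. With $e=M_l(x)-M_j(x)$, we have
\[
\rho_j-\rho_l=\|e\|_N^2+2(u(x)-M_l(x),e)_N,\qquad\E\|e\|_N^2=r_j-r_l.
\]
Given $\cF_l$, the mean absolute value of the cross term is at most
\[
2N^{-1}(e\cdot\Sigma_l^xe)^{1/2}\le\|e\|_N^2+N^{-1}\|\Sigma_l^x\|_F.
\]
Hence $\E|\rho_j-\rho_l|\le2(r_j-r_l)+c_l$. Writing $\bar\rho_j=\rho_j-r_j$, it follows that $\E|\bar\rho_j-\bar\rho_l|\le3o_i+c_j+c_l$ for all $j,l\in I_i$. Compare each $\bar\rho_j$ with the average over its block, and apply Lemma \ref{lem:var} to that average. This gives
\begin{equation}\label{eq:block}
\sum_{j\in I_i}p\,\E|\bar\rho_j|\le2v_i+3p|I_i|o_i+2\sum_{j\in I_i}pc_j.
\end{equation}

Finally, let $\rho_j'$ be the copy of $\rho_j$ formed from $u'$. Under $\E_j$,
\[
X_x=\tfrac12(\rho_j+\rho_j')-(u(x)-M_j(x),u'(x)-M_j(x))_N.
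\]
The last term has second moment $N^{-2}\E\|\Sigma_j^x\|_F^2$, so $\E_j|X_x-r_j|\le\E|\bar\rho_j|+c_j$. By \eqref{eq:vsum}--\eqref{eq:block}, the sum in the proposition is at most $\big(2(2+3\sqrt2)+6\big)\epsilon G_{xx}\le20\epsilon G_{xx}$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:proof}

For finite $\beta$, the scaling \eqref{eq:scaling} reduces \eqref{eq:general} to the case $\beta=1$, with $a/\beta$ in place of $a$. We prove the two bounds in this case and then pass to zero temperature. In both interpolations we take $\tau_x=1-v$ for all $x$, where $v\in[0,1]$.

Suppose that $\bs$ equals $\sigma_j\in[0,\infty)^\Om$ on $[m_j,m_{j+1})$, and put $s_j^{\bs}=\sigma_j-\sigma_{j-1}$. Then $K^{\bs}=\sum_{i\le j}m_is_i^{\bs}$ on that interval. By \eqref{eq:initial},
\begin{equation}\label{eq:PPsi}
\cP_1(\bs;A)=\Psi(0,s^{\bs})+\frac12\sum_x\Big(G_{xx}\sigma_0(x)+\sum_{j=0}^kp_j\theta_x(\sigma_j(x))\Big).
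\end{equation}

\subsection{Proof of the Upper Bound}

Every $\bs\in\mathscr S_1^\Om$ has the form above for some grid. By \eqref{eq:deriv}, \eqref{eq:sumrule} and \eqref{eq:dtau},
\[
\frac d{dv}\Psi(1-v,vs^{\bs})=\frac12\sum_x\Big(\sum_{j=0}^kp_j\E_j\big[\sigma_j(x)X_x-D_x(X_x)\big]-G_{xx}\sigma_0(x)\Big)+O(\delta).
\]
The expression in square brackets is at least $-\theta_x(\sigma_j(x))$. Integrating and using \eqref{eq:PPsi} gives $\Psi(1,0)\le\cP_1(\bs;A)+O(\delta)$. Letting $\delta\to0$ and minimizing over $\bs$, we obtain $F_{N,1}\le P_1$.

\subsection{Proof of the Lower Bound}

If $a\ge1$, then $D_x(G_{xx})\le aD_x(G_{xx}/a)$ by concavity, and the claim follows from \eqref{eq:trivial}. So let $a<1$, and assume for now that every $D_x'(0)$ is finite.

Fix $\delta$ and the fields \eqref{eq:trig}, and use the grid \eqref{eq:grid}. Take $k$ so large that Proposition \ref{prop:conc} applies and $\sum_{j=1}^kpm_j^{-3/2}\le2a^{-1/2}$. The latter is possible because this sum converges to $2a^{-1/2}-2$. By \eqref{eq:deriv} and \eqref{eq:sumrule}, we have $0\le\partial\Psi/\partial s_j(x)\le G_{xx}/2$. The cost of adding the fields $s^0$ is therefore
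\begin{equation}\label{eq:cost}
\Psi(1,s^0)-\Psi(1,0)\le\frac12\sum_xG_{xx}\sum_{j=1}^ks_j^0(x)\le\frac{|\Om|}{a\epsilon^3N}.
\end{equation}

Let $s(v)$ solve
\begin{equation}\label{eq:ode}
s(0)=s^0,\qquad\frac d{dv}s_j(x)=D_x'(r_j(x))-D_x'(r_{j-1}(x)),
\end{equation}
where the $r_j(x)$ are evaluated at $(\tau,s)=(1-v,s(v))$. The right side is continuous and bounded. It is also non-negative, since $r_j\le r_{j-1}$ and $D_x$ is concave. So Peano's theorem gives a $C^1$ solution on $[0,1]$ with $s(v)\ge s^0$.

Write $\sigma_j^v(x)=D_x'(r_j(x))$ along this solution, so that
\[
\sigma_j^v(x)r_j(x)=D_x(r_j(x))-\theta_x(\sigma_j^v(x)).
\]
The calculation used for the upper bound now gives
\begin{equation}\label{eq:lowerderiv}
\frac d{dv}\Psi(1-v,s(v))=\frac12\sum_x\Big(\mathcal E_x(v)-G_{xx}\sigma_0^v(x)-\sum_{j=0}^kp_j\theta_x(\sigma_j^v(x))\Big)+O(\delta),
\end{equation}
where
\[
\mathcal E_x(v)=\sum_{j=0}^kp_j\big(D_x(r_j(x))-\E_jD_x(X_x)\big).
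\]

We bound $\mathcal E_x$ in two parts. By \eqref{eq:sumrule} we have $ar_0(x)\le G_{xx}$, so the term $j=0$ is at most $aD_x(G_{xx}/a)$. For $j\ge1$, subadditivity gives $D_x(r)-D_x(X)\le D_x((r-X)_+)$. Also $\E_j(r_j(x)-X_x)_+=\frac12\E_j|X_x-r_j(x)|$. By Jensen's inequality and Proposition \ref{prop:conc}, these terms sum to at most $D_x(10\epsilon G_{xx})$. Hence
\begin{equation}\label{eq:Ebound}
\mathcal E_x(v)\le aD_x(G_{xx}/a)+10D_x(\epsilon G_{xx}).
\end{equation}

Define $\sigma_j=\int_0^1\sigma_j^v\,dv$. This is non-decreasing in $j$, so it defines an element $\bs\in\mathscr S_1^\Om$. By \eqref{eq:ode} we have $s(1)=s^0+s^{\bs}$, and thus $\Psi(0,s(1))\ge\Psi(0,s^{\bs})$. Since $\theta_x$ is convex, $\int_0^1\theta_x(\sigma_j^v(x))dv\ge\theta_x(\sigma_j(x))$. Integrating \eqref{eq:lowerderiv} and using \eqref{eq:PPsi}, \eqref{eq:cost} and \eqref{eq:Ebound}, we conclude that
\begin{equation}\label{eq:lower}
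\Psi(1,0)\ge\cP_1(\bs;A)-\sum_x\Big[\frac a2D_x\Big(\frac{G_{xx}}a\Big)+5D_x(\epsilon G_{xx})+\frac1{a\epsilon^3N}\Big]-O(\delta).
\end{equation}
Bounding $\cP_1(\bs;A)$ below by $P_1$ and letting $\delta\to0$ proves \eqref{eq:general}.

If some $D_x'(0)$ is infinite, define $D_x^R$ by restricting $\nu_x$ to $(0,R]$. Then $D_x-\nu_x((R,\infty))\le D_x^R\le D_x$. Keep the same fields, but use $D_x^R$ and its conjugate $\theta_x^R$ from \eqref{eq:ode} onwards. Since $D_x^R\le D_x$, relation \eqref{eq:lowerderiv} still holds as an upper bound, which is the direction we used. Since $\theta_x^R\ge\theta_x-\nu_x((R,\infty))$, we obtain \eqref{eq:lower} with an additional error $\frac12\sum_x\nu_x((R,\infty))$. This error vanishes as $R\to\infty$.

Now suppose that $(A,\bD)$ is invariant under a transitive group. Choose the fields \eqref{eq:trig} with the same law at every site. If $s_j(x)$ does not depend on $x$, then by symmetry neither does $r_j(x)$. The initial value $s^0$ has this property, so we may solve \eqref{eq:ode} within the subspace of such $s$. The function $\bs$ in \eqref{eq:lower} is then independent of $x$. Thus \eqref{eq:general} holds for the restricted infimum as well as for the full one. Both are therefore equal to $\lim_NF_{N,1}$.

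\subsection{Zero Temperature}\label{sec:zero}

Assume that every $D_x'(0)$ is finite, and fix $N$. It remains to let $\beta\to\infty$ in \eqref{eq:general}. Write $Z_\beta=\int e^{-\beta\cH}du$, and let $\langle\cdot\rangle_1$ be the Gibbs average at $\beta=1$. Since $\cH$ is continuous,
\[
\frac{\log Z_\beta-\log Z_1}{\beta-1}=\frac1{\beta-1}\log\big\langle e^{-(\beta-1)\cH}\big\rangle_1
\]
increases to $-\inf\cH$ as $\beta\to\infty$. Monotone convergence gives $F_{N,\beta}\to F_{N,\infty}$.

All terms of the functional are non-negative, so restricting $\bs$ to $[0,\beta)$ shows that $P_\beta\le P_\infty$. Conversely, take $\bs\in\mathscr S_\beta^\Om$ satisfying \eqref{eq:trunc}, and extend $\sigma_x$ by the value $D_x'(0)$ on $[\beta,\infty)$. On that interval $\theta_x(\sigma_x)=0$ and $K^{\sigma_x}\le\beta D_x'(0)$. Therefore
\[
P_\infty\le P_\beta+\frac1{2\beta}\log\det\big(I+\beta G\diag(D_x'(0))\big),
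\]
and so $P_\beta\to P_\infty$. The same argument applies to the infimum over $x$-independent functions. This completes the proof of Theorem \ref{thm:general}, and with it the proofs of all the results stated in the introduction. \qed

\begin{appendices}
\section{Approximation Results for Gaussian Functions}\label{app}

Here we justify the two limiting procedures used in the text, namely the discretization of the Brownian polymer and the passage to trigonometric fields.

\begin{lem}\label{lem:conv}
Let $W,W_1,W_2,\dots$ be jointly Gaussian centered measurable fields on a space with a probability measure $\gamma$. Suppose that $\E(W_n(u)-W(u))^2\to0$ for each $u$. Suppose also that all their variances at $u$ are at most $\mathsf v(u)$, where $\int e^{2\mathsf v}d\gamma<\infty$. Then $\E\log\int e^{W_n}d\gamma\to\E\log\int e^Wd\gamma$.
\end{lem}
\begin{proof}
Call the two integrals $Z_n$ and $Z$. By Jensen's inequality, $\E Z_n^{\pm2}$ and $\E Z^{\pm2}$ are at most $\int e^{2\mathsf v}d\gamma$. By dominated convergence,
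\[
\E(Z_n-Z)^2\le\int\E(e^{W_n}-e^W)^2d\gamma\to0.
\]
The claim follows from $|\log Z_n-\log Z|\le|Z_n-Z|(Z_n^{-1}+Z^{-1})$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{lem:trig}
Fix $N$, $A$ and $\bD$. There is a sequence of trigonometric fields \eqref{eq:trig} that satisfy \eqref{eq:delta} with $\delta\to0$, and for which $\Psi(\tau,0)\to F_{N,1}(A,(\tau_xD_x)_{x\in\Om})$ for every $\tau\in[0,\infty)^\Om$. The law of the field at $x$ depends only on $D_x$.
\end{lem}
\begin{proof}
Let $\Pi_x=N\int\mathcal N(0,\lambda N^{-1}I)\nu_x(d\lambda)$, a measure on $\R^N$. By \eqref{eq:bernstein},
\[
ND_x\big(\tfrac12\|v\|_N^2\big)=\int(1-\cos(\zeta\cdot v))\Pi_x(d\zeta),\qquad\int\min(1,\|\zeta\|^2)\Pi_x(d\zeta)<\infty.
\]
Subtracting the centered variable $V_x(0)$ does not change the expected free energy. So we may assume that
\[
V_x(v)=\int(\cos(\zeta\cdot v)-1)\,\mathcal W_x(d\zeta)+\int\sin(\zeta\cdot v)\,\mathcal W_x'(d\zeta),
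\]
where $\mathcal W_x$ and $\mathcal W_x'$ are independent white noises with intensity $\Pi_x$.

Choose measurable maps $q_n:\R^N\to\R^N$ that take finitely many values, vanish near the origin, and satisfy $\|q_n(\zeta)\|\le\|\zeta\|$ and $q_n(\zeta)\to\zeta$. Define $V_x^n$ by replacing $\zeta$ with $q_n(\zeta)$ in both integrands. Then $V_x^n$ is a field of the form \eqref{eq:trig} minus its value at the origin, and
\[
\E(V_x^n(v)-V_x(v))^2\le4(1+\|v\|^2)\int\min\big(1,\|q_n(\zeta)-\zeta\|^2\big)\Pi_x(d\zeta).
\]
The integral tends to zero by dominated convergence. We have $2N\Gamma_x(v)=\E V_x^n(v)^2$ and $\E V_x(v)^2\le C(1+\|v\|^2)$, so \eqref{eq:delta} holds with $\delta\to0$.

Since $D_x(r)=o(r)$, for each $\alpha>0$ and all large $n$ the variances of $V_x(v)$ and $V_x^n(v)$ are at most $\alpha\|v\|^2+C_\alpha$. Given $\tau$, take $\alpha$ small enough that Lemma \ref{lem:conv} applies with $\gamma=\gamma_A$. This gives the convergence of the free energies.
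\end{proof}
\end{appendices}

\end{document}
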